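\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{disc}[lem]{Remark}
\newtheorem{fact}[lem]{Fact}
\newtheorem{para}[lem]{}

\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\mspec}{\operatorname{m-Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\Hom}[2]{\operatorname{Hom}_R(#1,#2)}
\newcommand{\Ext}[3]{\operatorname{Ext}_R^{#1}(#2,#3)}
\newcommand{\Tor}[3]{\operatorname{Tor}^R_{#1}(#2,#3)}
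\newcommand{\Comp}[1]{\widehat{R}^{#1}}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{lem}

\begin{document}

\title[Homology of mini-max modules]{Homology of artinian and mini-max modules:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a commutative noetherian ring $R$, Kubik, Leamer, and Sather-Wagstaff
determined the finiteness properties and the Matlis duals of Ext and Tor for
artinian, mini-max, and Matlis reflexive modules.
We give a short proof of their main theorem that makes no reduction to local
rings. It rests on one noetherian induction for Tor and on the isomorphism
$\Ext{i}{L}{L'}\cong\Tor{i}{L}{L'^\vee}^\vee$, which we show to hold whenever
$\Ext{j}{Rx}{L'}$ is Matlis reflexive for all $x\in L$ and all $j$.
\end{abstract}

\maketitle

\section*{Introduction}

In what follows, $R$ is a commutative noetherian ring.

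Ext and Tor of noetherian $R$-modules are easy to control, because such modules
are resolved by free modules of finite rank. Artinian, mini-max, and Matlis
reflexive modules\footnote{These terms are defined in
Section~\ref{sec:found}.} usually have no such resolutions.
Over a local ring, Belshoff~\cite{belshoff} proved that Ext and Tor of two
Matlis reflexive modules are Matlis reflexive, and Kubik, Leamer, and
Sather-Wagstaff~\cite{kls1} extended this considerably.
The main result of their sequel~\cite[Theorem~1]{kls2} removes the local
hypothesis. We reprove it in~\ref{pf:b}, \ref{pf:a}, and~\ref{pf:cd}.

\begin{intthm}[Kubik, Leamer, and Sather-Wagstaff]\label{thm:main}
Consider an artinian $R$-module $A$, a mini-max $R$-module $M$, a Matlis
reflexive $R$-module $M'$, and an integer $i\geq 0$.
\begin{enumerate}[\rm(a)]
\item\label{main:a}
If $\mcf\subseteq\mspec(R)$ is finite and contains
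$\supp_R(A)\cap\supp_R(M)$, and if $\fa=\bigcap_{\m\in\mcf}\m$, then
$\Ext iAM$ is a noetherian module over $\Comp\fa$.
\item\label{main:b}
If $\fb$ is an ideal contained in every $\m\in\supp_R(A)\cap\supp_R(M)$, then
$\Tor iAM$ is $\fb$-torsion, and it is artinian over both $R$ and $\Comp\fb$.
\item\label{main:c}
Each of $\Ext iM{M'}$, $\Ext i{M'}M$, and $\Tor iM{M'}$ is a Matlis reflexive
$R$-module.
\item\label{main:d}
One has natural $R$-linear isomorphisms
\[
\Ext iM{M'}^\vee\cong\Tor iM{M'^\vee}
\quad\text{and}\quad
\Ext i{M'}M^\vee\cong\Tor i{M'}{M^\vee}.
\]
\end{enumerate}
\end{intthm}

The only earlier proof that we know is the one in~\cite{kls2}. It develops
change of rings for torsion modules, decomposes $\Ext iAM$ into Ext-modules
over complete local rings, and then invokes~\cite[Theorems~2.2 and~3.1]{kls1}.
Part~\eqref{main:d} further requires splitting injective summands off a
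module, an analysis of the biduality map in four cases, and the Five Lemma.

We use none of these steps, and no Bass or Betti numbers. Instead, we apply two
results, each of which passes from noetherian modules in the first argument to
larger ones. The first is proved in~\ref{pf:tor}.

\begin{intthm}\label{thm:tor}
Let $M$ be a mini-max $R$-module. Let $B$ be an $R$-module such that
$\Tor jNB$ is mini-max for all noetherian subquotients $N$ of $M$ and all
$j\geq 0$. Then each $\Tor iMB$ is mini-max, and it is artinian if $M$ is
artinian.
\end{intthm}

The second, proved in~\ref{pf:dual}, turns every question about Ext in
Theorem~\ref{thm:main} into a question about Tor. It puts no finiteness
condition on $L$, so it covers the pairs $(A,M)$, $(M,M')$, and $(M',M)$ at
once.

\begin{intthm}\label{thm:dual}
Let $L$ and $L'$ be $R$-modules such that $\Ext j{Rx}{L'}$ is Matlis reflexive
for all $x\in L$ and all $j\geq 0$. Then for each $i\geq 0$ there is a natural
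isomorphism
\[
\Ext iL{L'}\cong\Tor iL{L'^\vee}^\vee.
\]
\end{intthm}

Beyond textbook algebra, we quote only Matlis' description of the injective
hull of a simple module~\cite{matlis} and the classification of Matlis
reflexive modules by Belshoff, Enochs, and Garc\'{\i}a Rozas~\cite{beg}.
Neither concerns Ext or Tor, and both are also taken as background
in~\cite{kls2}.

Several ideas below have earlier sources. The induction for
Theorem~\ref{thm:tor} combines two devices of Melkersson: controlling a functor
through the kernel and cokernel of a multiplication
map~\cite[Section~3]{melk05}, and testing a torsion module for artinianness on
an annihilator submodule~\cite[Theorem~1.3]{melk90}.
Lemma~\ref{lem:cyclic} is a variant of Auslander's lemma on filtered
modules~\cite{auslander}. The idea of showing that Ext vanishes on the cokernel
of the biduality map appears, for torsion modules in the first argument,
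in~\cite[Lemmas~6.6 and~6.8]{kls2}. Our contribution is to carry out that
comparison on the cyclic submodules of an arbitrary module, and to do it first,
so that the finiteness of Ext follows from duality.

Section~\ref{sec:found} collects the background.
Section~\ref{sec:tor} treats Tor, proving Theorems~\ref{thm:tor}
and~\ref{thm:main}\eqref{main:b}.
Section~\ref{sec:ext} treats Ext, proving Theorem~\ref{thm:dual} and the rest
of Theorem~\ref{thm:main}.
As in~\cite{kls2}, the letters $A$, $M$, $N$, and $T$ are used for artinian,
mini-max, noetherian, and torsion modules, respectively.

\section{Foundations}\label{sec:found}

Everything in this section is known.

\begin{defn}
We write $\mspec(R)$ for the set of maximal ideals, $\E_R(L)$ for the injective
hull of an $R$-module $L$, and $\Comp\fa$ for the completion of $R$ at an ideal
$\fa$. An empty intersection of ideals is $R$. Put
\[
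\textstyle E=\coprod_{\m\in\mspec(R)}\E_R(R/\m)
\quad\text{and}\quad
L^\vee=\Hom LE.
\]
The module $L$ is \emph{Matlis reflexive} when the biduality map
$\delta_L\colon L\to L^{\vee\vee}$, which sends $x$ to evaluation at $x$, is
bijective. It is \emph{mini-max} when $L/N$ is artinian for some noetherian
submodule $N$. It is \emph{$\fa$-torsion} when each of its elements is killed
by a power of $\fa$. An $\fa$-torsion module is naturally an $\Comp\fa$-module,
and $R$-linear maps between such modules are $\Comp\fa$-linear.
\end{defn}

\begin{fact}\label{fact:dual}
The module $E$ is an injective cogenerator, so $(-)^\vee$ is exact and every
$\delta_L$ is injective. Since $(\delta_L)^\vee\circ\delta_{L^\vee}$ is the
identity, the dual of a Matlis reflexive module is Matlis reflexive. Since
$(R/\m)^\vee\cong R/\m$, a module of finite length is Matlis reflexive and its
dual has finite length. For $R$-modules $L$, $L'$, and $N$ with $N$ noetherian,
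there are natural isomorphisms
\begin{align}
\Ext iL{L'^\vee}&\cong\Tor iL{L'}^\vee,\label{eq:adj}\\
\Tor iN{L^\vee}&\cong\Ext iNL^\vee;\label{eq:eval}
\end{align}
see, e.g., \cite[Section~3.2]{ej}.
\end{fact}

\begin{fact}\label{fact:matlis}
For $\m\in\mspec(R)$, the module $\E_R(R/\m)$ is artinian and $\m$-torsion, and
its endomorphism ring is $\Comp\m$; see~\cite{matlis} or~\cite[Section~3.4]{ej}.
An artinian module $A$ has an essential socle of finite length, so $\E_R(A)$ is
a finite direct sum of modules $\E_R(R/\m)$ with $\m\in\supp_R(A)$. This has
three consequences.
\begin{enumerate}[(a)]
\item\label{matlis:ess}
Every essential extension of $A$ is artinian, as it embeds in $\E_R(A)$.
\item\label{matlis:tors}
The support of $A$ is a finite set of maximal ideals, and $A$ is torsion with
respect to their intersection.
\item\label{matlis:noeth}
If $A$ is $\fa$-torsion, where $\fa=\bigcap_{\m\in\mcf}\m$ for a finite set
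$\mcf\subseteq\mspec(R)$, then $A^\vee$ is a noetherian $\Comp\fa$-module.
Indeed, $A^\vee$ is a quotient of $\E_R(A)^\vee$, which is a finite direct sum
of modules $\E_R(R/\m)^\vee\cong\Comp\m$ with $\m\in\mcf$. These are direct
factors of the noetherian ring $\Comp\fa\cong\prod_{\m\in\mcf}\Comp\m$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:mm}
Let $M$ be a mini-max $R$-module.
\begin{enumerate}[(a)]
\item\label{mm:closed}
Directly from the definition, subquotients of $M^n$ are mini-max, and so is any
module $L\supseteq M$ with $L/M$ artinian.
\item\label{mm:fl}
If $\fc M=0$ for an ideal $\fc$ with $R/\fc$ artinian, then $M$ has finite
length. The reason is that noetherian modules and artinian modules over $R/\fc$
have finite length.
\item\label{mm:ext}
If $N$ is noetherian, then $\Ext jNM$ and $\Tor jNM$ are mini-max and supported
in $\supp_R(N)\cap\supp_R(M)$. To see this, resolve $N$ by free modules of
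finite rank and use~\eqref{mm:closed}. If $N$ has finite length, then so do
these modules, by~\eqref{mm:fl} with $\fc=\ann_R(N)$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorem~12]{beg}}]\label{fact:beg}
The Matlis reflexive $R$-modules are exactly the mini-max modules $L$ for which
$R/\ann_R(L)$ is semi-local and complete with respect to its Jacobson radical.
Quotients of complete semi-local noetherian rings are again complete and
semi-local (we allow the zero ring). Hence, if $R/\fc$ is such a ring, then a
module killed by $\fc$ is Matlis reflexive if and only if it is mini-max.
\end{fact}

\section{Finiteness of $\Tor iM-$}\label{sec:tor}

This section proves Theorem~\ref{thm:tor} and applies it to a mini-max module
and to its dual.

\begin{para}[Proof of Theorem~\ref{thm:tor}]\label{pf:tor}
Note that the hypothesis passes from $M$ to its subquotients.

Case 1: $M$ is artinian. Suppose that $M$ has a subquotient $A$ such that
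$T=\Tor iAB$ is not artinian for some $i$. Among all such subquotients, choose
$A$ with $\ann_R(A)$ maximal.
By Fact~\ref{fact:matlis}\eqref{matlis:tors}, the module $A$ is $\fc$-torsion
for an ideal $\fc$ with $R/\fc$ artinian. A free resolution of $B$ shows that
$T$ is $\fc$-torsion too.

If $\fc A=0$, then $A$ has finite length, so $T$ is mini-max by hypothesis.
Since $\fc T=0$, Fact~\ref{fact:mm}\eqref{mm:fl} makes $T$ artinian, which it
is not. So there is an element $r\in\fc$ with $rA\neq0$.
The modules $K=(0:_Ar)$ and $Q=A/rA$ are killed by $\ann_R(A)+rR$. By the
choice of $A$, the modules $\Tor jKB$ and $\Tor jQB$ are artinian for all $j$.

The sequences $0\to K\to A\xrightarrow{r}rA\to0$ and $0\to rA\to A\to Q\to0$
induce exact sequences
\begin{gather*}
\Tor iKB\to T\xrightarrow{\ \alpha\ }\Tor i{rA}B,\\
\Tor{i+1}QB\to\Tor i{rA}B\xrightarrow{\ \beta\ }T.
\end{gather*}
Thus $\Ker(\alpha)$ and $\Ker(\beta)$ are artinian. As $\beta\alpha$ is
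multiplication by $r$, there is an exact sequence
$0\to\Ker(\alpha)\to(0:_Tr)\to\Ker(\beta)$, so $(0:_Tr)$ is artinian.
This submodule is essential in $T$: if $0\neq t\in T$, then the sequence
$t,rt,r^2t,\ldots$ has a last non-zero term, and that term lies in $(0:_Tr)$.
Now $T$ is artinian by Fact~\ref{fact:matlis}\eqref{matlis:ess}, a
contradiction.

Case 2: the general case. Choose a noetherian $N\subseteq M$ with $M/N$
artinian. In the exact sequence
\[
\Tor iNB\to\Tor iMB\to\Tor i{M/N}B,
\]
the first module is mini-max by hypothesis and the last is artinian by Case~1.
The middle one is then mini-max by Fact~\ref{fact:mm}\eqref{mm:closed}.
\qed
\end{para}

The module $M^\vee$ in the next result need not be mini-max, and its support
can be larger than that of $M$. This causes no trouble, because $M^\vee$ is
only tested against modules of finite length.

\begin{cor}\label{cor:art}
Let $A$, $M$, $\mcf$, and $\fa$ be as in Theorem~\ref{thm:main}\eqref{main:a}.
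For each $i\geq0$, the modules $\Tor iAM$ and $\Tor iA{M^\vee}$ are artinian
and $\fa$-torsion.
\end{cor}

\begin{proof}
A noetherian subquotient $N$ of $A$ has finite length.
By Fact~\ref{fact:mm}\eqref{mm:ext}, the modules $\Tor jNM$ and $\Ext jNM$ have
finite length and are supported in $\mcf$, so they are killed by a power of
$\fa$. By~\eqref{eq:eval}, the module $\Tor jN{M^\vee}$ also has finite length
and is killed by a power of $\fa$.

Let $B$ be $M$ or $M^\vee$. Then $\Tor iAB$ is artinian by
Theorem~\ref{thm:tor}. It is $\fa$-torsion because it is the direct limit of
the modules $\Tor iNB$, where $N$ runs through the noetherian submodules
of $A$.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thm:main}\eqref{main:b}]\label{pf:b}
Apply Corollary~\ref{cor:art} to the finite set
$\mcf=\supp_R(A)\cap\supp_R(M)$. Since $\fb\subseteq\fa$, the artinian
$R$-module $\Tor iAM$ is $\fb$-torsion, hence an $\Comp\fb$-module.
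Its $\Comp\fb$-submodules are $R$-submodules, so they satisfy the descending
chain condition.
\qed
\end{para}

\section{Ext Modules as Matlis Duals}\label{sec:ext}

Here we prove Theorem~\ref{thm:dual} and finish the proof of
Theorem~\ref{thm:main}.

\begin{lem}\label{lem:cyclic}
Let $L$ and $C$ be $R$-modules. If $\Ext j{Rx}C=0$ for all $x\in L$ and all
$j\geq0$, then $\Ext jLC=0$ for all $j\geq0$.
\end{lem}

\begin{proof}
Let $(I,\partial)$ be a minimal injective resolution of $C$. We show that
$\Hom L{I^j}=0$ by induction on $j$, starting from $I^{-1}=0$.

Assume that $\Hom L{I^{j-1}}=0$ and that $\phi\colon L\to I^j$ is non-zero.
Minimality means that $\Ker(\partial^j)$ is essential in $I^j$, so some
$x\in L$ satisfies $0\neq\phi(x)\in\Ker(\partial^j)$. The restriction of $\phi$
to $Rx$ is then a non-zero cocycle in $\Hom{Rx}I$. It is not a coboundary:
since $I^{j-1}$ is injective, $\Hom{Rx}{I^{j-1}}$ is a quotient of
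$\Hom L{I^{j-1}}=0$. This contradicts $\Ext j{Rx}C=0$.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thm:dual}]\label{pf:dual}
Set $C=\coker(\delta_{L'})$, so that there is an exact sequence
\begin{equation}\label{eq:C}
0\to L'\xrightarrow{\delta_{L'}}L'^{\vee\vee}\to C\to0.
\end{equation}
Fix $x\in L$, and let $P$ be a resolution of $Rx$ by free modules of finite
rank. The functor $(-)^{\vee\vee}$ is $R$-linear, so
$\Hom P{L'^{\vee\vee}}\cong\Hom P{L'}^{\vee\vee}$ as complexes, and this turns
$\Hom P{\delta_{L'}}$ into the biduality map of $\Hom P{L'}$.
Since $(-)^{\vee\vee}$ is exact, $\Ext j{Rx}{\delta_{L'}}$ is thereby
identified with the biduality map of $\Ext j{Rx}{L'}$. By hypothesis, this map
is bijective for every $j$. Hence~\eqref{eq:C} yields $\Ext j{Rx}C=0$ for
every $j$.

Lemma~\ref{lem:cyclic} now gives $\Ext jLC=0$ for every $j$.
Using~\eqref{eq:C} again, we see that the first map below is bijective:
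\[
\Ext iL{L'}\xrightarrow{\Ext iL{\delta_{L'}}}\Ext iL{L'^{\vee\vee}}
\cong\Tor iL{L'^\vee}^\vee.
\]
The second map is~\eqref{eq:adj}. Both are natural in $L$ and $L'$.
\qed
\end{para}

\begin{para}[Proof of Theorem~\ref{thm:main}\eqref{main:a}]\label{pf:a}
For $x\in A$, the module $Rx$ has finite length. By
Fact~\ref{fact:mm}\eqref{mm:ext}, each $\Ext j{Rx}M$ has finite length, so it
is Matlis reflexive. Theorem~\ref{thm:dual} gives
$\Ext iAM\cong\Tor iA{M^\vee}^\vee$, and this is a noetherian $\Comp\fa$-module
by Corollary~\ref{cor:art} and Fact~\ref{fact:matlis}\eqref{matlis:noeth}.
\qed
\end{para}

\begin{disc}
The action of $\Comp\fa$ just found on $X=\Ext iAM$ is the only one extending
the action of $R$, so it agrees with the one in~\cite{kls2}. Indeed, any such
action induces on $X/\fa^nX$ the given action of
$\Comp\fa/\fa^n\Comp\fa\cong R/\fa^n$. Also, $\bigcap_n\fa^nX=0$ by Krull's
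Intersection Theorem over $\Comp\fa$.
\end{disc}

We obtain the last two parts of Theorem~\ref{thm:main} from a statement whose
hypothesis is symmetric in the two modules; compare~\cite[Theorems~5.4
and~5.13 and Corollary~6.17]{kls2}.

\begin{thm}\label{thm:sym}
Let $M$ and $M'$ be mini-max $R$-modules, set $\fc=\ann_R(M)+\ann_R(M')$, and
assume that $R/\fc$ is semi-local and complete. For each $i\geq0$, the modules
$\Ext iM{M'}$ and $\Tor iM{M'}$ are Matlis reflexive, and there is a natural
isomorphism $\Ext iM{M'}^\vee\cong\Tor iM{M'^\vee}$.
\end{thm}

\begin{proof}
Every Ext- and Tor-module in this proof is killed by $\fc$. For these modules,
``mini-max'' and ``Matlis reflexive'' are therefore equivalent, by
Fact~\ref{fact:beg}.

Let $N$ be a noetherian subquotient of $M$. The modules $\Tor jN{M'}$ and
$\Ext jN{M'}$ are Matlis reflexive by Fact~\ref{fact:mm}\eqref{mm:ext}. Hence
so is $\Tor jN{M'^\vee}\cong\Ext jN{M'}^\vee$, by Fact~\ref{fact:dual}.

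Theorem~\ref{thm:tor}, with $B=M'$ and with $B=M'^\vee$, now shows that
$\Tor iM{M'}$ and $\Tor iM{M'^\vee}$ are Matlis reflexive.
Theorem~\ref{thm:dual} gives a natural isomorphism
$\Ext iM{M'}\cong\Tor iM{M'^\vee}^\vee$. Thus $\Ext iM{M'}$ is Matlis
reflexive, being the dual of a Matlis reflexive module, and we have natural
isomorphisms
\[
\Ext iM{M'}^\vee\cong\Tor iM{M'^\vee}^{\vee\vee}\cong\Tor iM{M'^\vee}.
\qedhere
\]
\end{proof}

\begin{para}[Proof of Theorem~\ref{thm:main}\eqref{main:c}
and~\eqref{main:d}]\label{pf:cd}
By Fact~\ref{fact:beg}, the module $M'$ is mini-max, and the quotient
$R/(\ann_R(M)+\ann_R(M'))$ of $R/\ann_R(M')$ is semi-local and complete.
Apply Theorem~\ref{thm:sym} to the pair $(M,M')$ and to the pair $(M',M)$.
\qed
\end{para}

\end{document}
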